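# James' conjecture for Hecke algebras of exceptional type via dual cellular bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck and Müller proved James' conjecture for Iwahori–Hecke algebras of exceptional type by computing Gram matrices of cell modules. We give a short uniform proof for all blocks of defect at most 2, which uses no tables. Taking the decomposition numbers in characteristic 0 as known, we then treat the blocks of larger defect by hand. This recovers their theorem in types $G_2$, $F_4$, $E_6$ and $E_7$. In type $E_8$ it falls short: five simple modules, lying in two blocks, are not covered.

## 1. Introduction

Consider an Iwahori–Hecke algebra over a field of characteristic $\ell>0$, with a parameter of quantum characteristic $e$. For the symmetric group $\mathfrak S_n$, James [Ja] predicted that if $e\ell>n$, then the decomposition numbers agree with those at a complex primitive $e$th root of unity. This is false in general [Wi], [Sp]. It does hold for blocks of small weight, by combinatorial arguments of Richards [Ri] and Fayers [Fa2]; see [Fa1] for weight two in type $B$.

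Geck [G92] extended the question to all Weyl groups and dealt with defect 1. Types $F_4$ and $E_6$ were settled by computer in [GLu] and [G93]. Geck and Müller [GM, Theorem 3.10] then proved the conjecture for all exceptional types. They construct invariant forms on $W$-graph representations, of dimension up to $7168$, and find the primes at which the ranks drop. The computation was made much faster in [GM2], but we know of no proof that avoids it.

Our approach does not compute any Gram matrix. Each cell module has two of them, one from the cellular basis and one from its dual, and their product is the Schur element. In defect 2 this forces the difference of their ranks to be independent of $\ell$. The second rank is the dimension of a simple module with smaller $\mathbf a$-invariant, so induction finishes the proof.

This leaves fourteen blocks in the exceptional types. For these we compare restrictions to parabolic subalgebras, and three modules need a further argument.

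The result has two limitations. First, we prove independence of $\ell$ and do not recompute the numbers in characteristic 0. For defect at least 3 we use those numbers as input. They predate [GM] in types $F_4$, $E_6$, $E_7$, but in type $E_8$ they come from the computations of Geck and Müller. Second, our arguments do not decide five simple modules in type $E_8$, listed in Theorem 3.2. For these, [GM] remains the only proof.

Section 2 introduces the two Gram matrices. Section 3 treats defect at most 2 and states the main result. Section 4 deals with the larger blocks.

## 2. Cellular bases and their duals

Let $W$ be an irreducible finite Weyl group with generating set $S$. Let $A$ be $\mathbb Z[v,v^{-1}]$ with the bad primes inverted, and put $u=v^2$. Let $\mathcal H$ be the Hecke algebra over $A$, with $(T_s-u)(T_s+1)=0$. We write $\Lambda=\operatorname{Irr}(W)$ and label characters as in [GM].

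Let $\theta\colon A\to k$ be a homomorphism to a field of characteristic $\ell$, and put $\xi=\theta(u)$. Let $e\ge2$ be minimal with $1+\xi+\dots+\xi^{e-1}=0$. Throughout we assume:

> $e<\infty$, the prime $\ell$ is odd and good for $W$, and $e\ell$ divides no degree of $W$.

Good primes are odd outside type $A$. The assumptions pass to parabolic subgroups, whose Poincaré polynomials divide that of $W$.

We may take $k$ to be the finite field $\theta(A)$. As in [GM], we choose the sign of $\theta(v)$ so that it is a root of the cyclotomic polynomial $\Phi_{2e}$. Let $(R,\mathfrak m)$ be the completion of $A$ at $\ker\theta$, and put $t=\Phi_e(u)$. Then $R$ is regular local of dimension 2, and $R/tR$ is the completion of $\mathbb Z[\zeta_{2e}]$ at a prime above $\ell$. Let $F$ be its field of fractions, and choose $\pi$ with $\mathfrak m=(t,\pi)$. Then
$$R_{(t)}\quad\text{and}\quad R/\pi R \tag{1}$$
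are discrete valuation rings. Both have uniformiser $t$, and their residue fields are $F$ and $k$.

We use four general results, all older than [GM].

**(F1)** The algebra $\mathcal H$ has a cellular basis $\{C^\lambda_{ij}\}$ for the anti-involution $T_w^*=T_{w^{-1}}$ [G07, Theorem 3.1]. The cell module $W^\lambda$ has generic character $\chi_\lambda$ and rank $d_\lambda$. Its matrix representation $\rho_\lambda$ is defined by $hC^\lambda_{ij}\equiv\sum_p\rho_\lambda(h)_{pi}C^\lambda_{pj}$, modulo basis elements $C^\nu_{pq}$ with $\mathbf a_\nu>\mathbf a_\lambda$.

**(F2)** The symmetrising trace is $\tau=\sum_\lambda\chi_\lambda/c_\lambda$. Each Schur element $c_\lambda$ is a unit of $A$ times a product of polynomials $\Phi_d(u)$, where $d\geq2$ divides a degree of $W$ [GP, Chapters 7–9]. The multiplicity $\delta_\lambda$ of $\Phi_e$ is the *defect* of $\lambda$.

**(F3)** The partitions of $\Lambda$ into blocks over $F$ and over $k$ coincide, and the defect is constant on each block [G92, 7.4, 7.6]. Blocks are the connected components of the Brauer graph, in which two labels are joined if their cell modules share a composition factor.

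**(F4)** The algebras $\mathcal H_F$ and $\mathcal H_k$ have equally many simple modules [GR, 5.4], [G00, 3.2].

For $d\ge2$, the equation $\Phi_d(\xi)=0$ implies $d=e\ell^i$ for some $i\geq0$. So (F2) and our assumptions give $c_\lambda\in R^\times t^{\delta_\lambda}$.

From now on we work over $R$. Let $G^\lambda$ be the Gram matrix of $W^\lambda$, so that $\rho_\lambda(C^\lambda_{ij})=E_{ij}G^\lambda$, where the $E_{ij}$ are matrix units. It defines an $\mathcal H$-homomorphism from $W^\lambda$ to its contragredient $(W^\lambda)^*$.

For $K\in\{F,k\}$, let $\operatorname{rad}W_K^\lambda$ be the kernel of $G^\lambda$ over $K$, and put $L_K^\lambda=W_K^\lambda/\operatorname{rad}W_K^\lambda$. By [GL, §3], the non-zero $L_K^\lambda$ are absolutely simple and list each simple module once. Moreover, every composition factor $L_K^\mu$ of $\operatorname{rad}W_K^\lambda$ has $\mathbf a_\mu<\mathbf a_\lambda$. The dimensions and decomposition numbers over $F$ are the same as those over $\mathbb C$.

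The next lemma belongs to the theory of symmetric cellular algebras of Graham [Gr] and Li [Li]. We include a proof.

**Lemma 2.1.** *The basis dual to $\{C^\lambda_{ij}\}$ is cellular for the opposite order, with cell modules $(W^\lambda)^*$. Its Gram matrices $\tilde G^\lambda$ satisfy $G^\lambda\tilde G^\lambda=c_\lambda\cdot\mathrm{id}$.*

*Proof.* Define the dual basis by $\tau(\tilde C^\lambda_{ij}C^\mu_{qp})=\delta_{\lambda\mu}\delta_{ip}\delta_{jq}$. Since $\tau$ is $*$-invariant, $(\tilde C^\lambda_{ij})^*=\tilde C^\lambda_{ji}$.

The coefficient of $\tilde C^\mu_{pq}$ in $h\tilde C^\lambda_{ij}$ is $\tau(\tilde C^\lambda_{ij}C^\mu_{qp}h)$. This is also the coefficient of $C^\lambda_{ij}$ in $h^*C^\mu_{pq}$. It vanishes unless $\mu=\lambda$ or $\mathbf a_\mu<\mathbf a_\lambda$, and for $\mu=\lambda$ it equals $\delta_{jq}\rho_\lambda(h^*)_{ip}$. This proves the first assertion, and it gives $\rho_\lambda(\tilde C^\lambda_{ij})=\tilde G^\lambda E_{ij}$.

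Let $\nu\ne\lambda$. Then $C^\lambda_{ij}$ kills $W^\nu$ unless $\mathbf a_\nu>\mathbf a_\lambda$, while $\tilde C^\lambda_{ij}$ kills $W^\nu$ unless $\mathbf a_\nu<\mathbf a_\lambda$. Hence (F2) yields
$$c_\lambda\delta_{ip}=\chi_\lambda(\tilde C^\lambda_{i1}C^\lambda_{1p})=\operatorname{tr}(\tilde G^\lambda E_{ip}G^\lambda)=(G^\lambda\tilde G^\lambda)_{pi}.\qquad\square$$

Let $\tilde L^\lambda_K\subseteq W_K^\lambda$ be the image of $\tilde G^\lambda$ over $K$. Applying [GL, §3] to the dual basis, we see that the non-zero $\tilde L^\lambda_K$ also list each simple module once.

**Lemma 2.2.** *The module $L_k^\lambda$ is a quotient of a modular reduction of $L_F^\lambda$, and it is non-zero if and only if $L_F^\lambda$ is. The same holds for $\tilde L^\lambda$.*

*Proof.* The image of $W^\lambda/tW^\lambda$ in $L^\lambda_F$ is a lattice. Its reduction $\overline{L^\lambda_F}$ fits into surjections
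$$W_k^\lambda\twoheadrightarrow\overline{L_F^\lambda}\twoheadrightarrow L_k^\lambda. \tag{2}$$
So $L^\lambda_k\ne0$ implies $L^\lambda_F\ne0$, and the converse follows by counting, using (F4). The same argument applies to the dual basis. $\square$

## 3. James' conjecture in small defect

Call a simple $\mathcal H_F$-module *stable* if its modular reduction is simple. By Lemma 2.2, $L_F^\lambda$ is stable exactly when $\dim L_F^\lambda=\dim L_k^\lambda$. James' conjecture for a block says that all its simple modules are stable. Equivalently,
$$(W_k^\lambda:L_k^\mu)=(W_F^\lambda:L_F^\mu)$$
for all cell modules and simple modules of the block.

**Theorem 3.1.** *James' conjecture holds for every block $B$ of defect $\delta\le2$. Moreover, the following hold for both $K=F$ and $K=k$.*

*(a) If $\delta=0$, then $B=\{\lambda\}$ and $W_K^\lambda=L_K^\lambda$.*

*(b) If $\delta=1$, then $B=\{\lambda_1,\dots,\lambda_n\}$ with $\mathbf a_{\lambda_1}<\dots<\mathbf a_{\lambda_n}$. The simple modules are the $L_K^{\lambda_j}$ with $j<n$. The multiplicity $(W_K^{\lambda_i}:L_K^{\lambda_j})$ is $1$ for $i\in\{j,j+1\}$ and $0$ otherwise.*

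*Proof.* Let $\lambda\in B$. Since $t$ is prime in $R$, Lemma 2.1 shows that $\det G^\lambda\in R^\times t^{r}$ for some $r$.

Put $G^\lambda$ into Smith normal form over the ring in (1) with residue field $K$. By Lemma 2.1, the elementary divisors are among $1,t,\dots,t^\delta$. If $t^j$ occurs $n_j$ times, then
$$\sum_j n_j=d_\lambda,\qquad\sum_j jn_j=r,\qquad n_0=\dim L_K^\lambda,\qquad n_\delta=\dim\tilde L_K^\lambda. \tag{3}$$
Here $d_\lambda$ and $r$ do not depend on $K$. If $\delta>0$, then $G^\lambda\tilde G^\lambda$ vanishes over $K$, so
$$\tilde L^\lambda_K\subseteq\operatorname{rad}W^\lambda_K. \tag{4}$$

*Defect 0.* Every $W_K^\lambda$ equals $L_K^\lambda$. So the Brauer graph of $B$ has no edges, and all assertions follow.

*Defect 1.* By (3), $\dim L_K^\lambda=d_\lambda-r$, which proves stability. By (3) and (4), $\operatorname{rad}W_K^\lambda=\tilde L_K^\lambda$. Each simple module is $L_K^\mu$ for exactly one $\mu$, and $\tilde L_K^\lambda$ for exactly one $\lambda$. It therefore occurs in just these two cell modules, once in each, and $\mathbf a_\mu<\mathbf a_\lambda$.

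Draw this edge of the Brauer graph as an arrow $\mu\to\lambda$. Every vertex has at most one incoming and one outgoing arrow, and $\mathbf a$ increases along arrows. As $B$ is connected, it is a directed path. This proves (b).

*Defect 2.* By (3),
$$\dim L_K^\lambda-\dim\tilde L_K^\lambda=d_\lambda-r. \tag{5}$$
We argue by induction on $\mathbf a_\lambda$. If $\tilde L_F^\lambda=0$, then $\tilde L_k^\lambda=0$. Otherwise (4) gives $\tilde L_F^\lambda\cong L_F^\mu$ for some $\mu\in B$ with $\mathbf a_\mu<\mathbf a_\lambda$. By induction, its reduction is simple. By Lemma 2.2, $\tilde L_k^\lambda$ is a non-zero quotient of that reduction.

In both cases $\dim\tilde L^\lambda_F=\dim\tilde L^\lambda_k$. Now (5) gives $\dim L^\lambda_F=\dim L^\lambda_k$. $\square$

Theorem 3.1 contains parts (a) and (b) of [GM, Theorem 3.10]. We can now state the main result.

**Theorem 3.2.** *Let $W$ be of exceptional type. Then every simple module $L_F^\lambda$ is stable, except possibly when $W=E_8$ and*
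$$e=2,\ \ \lambda\in\{1400_z,\,1050_x,\,1400_x,\,4200_x\},\qquad\text{or}\qquad e=6,\ \ \lambda=4200_x.$$
*In particular, James' conjecture holds in types $G_2$, $F_4$, $E_6$, $E_7$, and for all blocks of $E_8$ other than the principal blocks for $e=2$ and $e=6$.*

**Remark 3.3.** Part (c) of [GM, Theorem 3.10] tabulates the labels and dimensions of the simple modules. Lemma 2.2 carries all the labels from characteristic 0 to characteristic $\ell$. Theorem 3.2 does the same for all but five of the dimensions. Those five modules are stable by [GM], but we do not reprove this.

## 4. The blocks of larger defect

By [GP, Appendix F], the blocks of defect at least 3 in the exceptional types are distributed as follows.

| Type | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $e$ | 2 | 2, 3 | 2, 3, 6 | 2, 3, 4, 6 |
| Number of blocks | 1 | 1, 1 | 2, 2, 1 | 2, 2, 1, 1 |

### 4.1. A test for stability

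Call a composition factor of the kernel of $\overline{L_F^\lambda}\to L_k^\lambda$ an *obstruction* for $\lambda$. Thus $L_F^\lambda$ is stable if and only if it has no obstruction. By (2), every obstruction occurs in $\operatorname{rad}W_k^\lambda$.

For a simple $\mathcal H_k$-module $Y$, lift a corresponding primitive idempotent to an idempotent $f_Y\in\mathcal H_R$. Then $G^\lambda$ has a direct summand
$$G_Y\colon f_YW^\lambda\to f_Y(W^\lambda)^*.$$
Its determinant divides $\det G^\lambda$, so it is a unit times a power of $t$.

**Lemma 4.1.** *Suppose that all composition factors of $\operatorname{rad}W_F^\lambda$ are stable. Suppose also that James' conjecture holds for the parabolic subalgebra $\mathcal H_J$. Then every obstruction for $\lambda$ is of the form $L_k^\mu$, where*

*(i) $L_F^\mu$ occurs in $\operatorname{rad}W_F^\lambda$, and*

*(ii) every simple module occurs in $\operatorname{Res}_JL_F^\lambda$ at least as often as in $\operatorname{Res}_JL_F^\mu$.*

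*Proof.* Suppose $Y$ does not occur in the reduction of $\operatorname{rad}W_F^\lambda$. Then $f_Y$ kills this radical, so $G_Y$ is invertible over $F$. Hence $\det G_Y$ is a unit, and $G_Y$ is invertible over $k$. So $Y$ does not occur in $\operatorname{rad}W_k^\lambda$. This proves (i).

The inequality in (ii) is clear after reduction. By hypothesis, reduction preserves composition multiplicities for $\mathcal H_J$. $\square$

Condition (ii) is the dual form of the classical method of inducing projective modules, used for instance in [Ja]. Condition (i) replaces a standard consequence of the Jantzen–Schaper formula in type $A$.

We also use the automorphism $T_s\mapsto-uT_s^{-1}$, which gives the Mullineux involution in type $A$. Write $X'$ for the twist of a module $X$ by it. Twisting commutes with reduction and restriction, so $X$ is stable if and only if $X'$ is.

**Example 4.2.** Let $W=F_4$ and $e=2$. Three simple modules of the principal block are cell modules, labelled $1_1,2_1,2_3$, and so are stable. The fourth has dimension 5 and class $[W_F^{9_1}]-[W_F^{2_1}]-[W_F^{2_3}]$ [GLu].

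Its restriction to either parabolic subalgebra of type $A_2$ contains the one-dimensional module once. Each of $2_1$ and $2_3$ restricts to twice that module on one of these subalgebras. By Lemma 4.1, the fourth module is stable too.

### 4.2. Applying the test in type $E$

The tables below contain only data from characteristic 0, and are read as follows.

- A simple module is named by its dimension, with a subscript where necessary. A prime on such a name denotes the twist.
- The middle column is the class of $W_F^\lambda$. Its first term is $L_F^\lambda$, and the line defines that name.
- The last column is the class of $\operatorname{Res}_JL_F^\lambda$, in the names used for $\mathcal H_J$ at the same $e$.
- A number in parentheses is the total dimension of the components in the remaining blocks of $\mathcal H_J$. It plays no role.

The middle columns are rows of the decomposition matrices, for which see [GJ, Chapter 7]. The last column is obtained by restricting $\chi_\lambda$ (see [Al]), decomposing the result, and subtracting the contributions of the other terms. The entries were worked out by hand from the branching rules, the generic degrees and the dimensions in [GM]. They have not been checked by machine or collated with the printed matrices of [GJ].

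**$E_6$, $e=2$, $J=A_5$.** The simple $\mathcal H_J$-modules are $1,4,5,16$, and all are stable. Indeed, $16$ has defect 0, while $4$ and $5$ stay simple on restriction to $A_4$, where Theorem 3.1 applies.

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_p$ | $1$ | $1$ |
| $6_p$ | $6$ | $2·1+4$ |
| $20_p$ | $14_a+6$ | $1+2·4+5$ |
| $15_q$ | $14_b+1$ | $4+2·5$ |
| $30_p$ | $10+14_a+6$ | $2·5$ |
| $60_p$ | $46+14_a$ | $4+2·5+2·16$ |

**$E_6$, $e=3$, $J=D_5$.** The blocks of $\mathcal H_J$ have defect at most 1. The modules in the last column are simple cell modules, labelled by bipartitions.

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_p$ | $1$ | $(5,\emptyset)$ |
| $6_p$ | $5+1$ | $(4,1)$ |
| $20_p$ | $14+5+1$ | $(41,\emptyset)+(3,2)$ |
| $15_p$ | $10+5$ | $(3,11)$ |
| $30_p$ | $25+5$ | $(3,2)+(31,1)$ |

**$E_7$, $e=2$, $J=E_6$.** In the last column, $64$ and $80$ are the simple modules labelled $64_p$ and $80_s$.

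| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_a$ | $1$ | $1$ |
| $7_a'$ | $6+1$ | $6$ |
| $27_a$ | $14_a+2·6+1$ | $14_a$ |
| $35_b$ | $14_b+14_a+6+1$ | $14_b$ |
| $105_a'$ ★ | $78+14_a+2·6+1$ | $14_a+64$ |
| $189_b'$ | $56_a+78+14_b+2·14_a+2·6+1$ | $10+46$ |
| $315_a'$ | $126+56_a+78+14_b+2·14_a+2·6+1$ | $46+80$ |
| $56_a'$ | $56_b$ | $3·6+10+2·14_a$ |
| $120_a$ | $64+56_b$ | $64$ |
| $280_b$ | $216+64$ | $2·1+6+2·14_a+3·14_b+3·46$ |

**$E_7$, $e=3$, $J=E_6$.**

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_a$ | $1$ | $1$ |
| $7_a'$ | $7$ | $2·1+5$ |
| $21_a$ | $21$ | $1+2·5+10$ |
| $21_b'$ | $14+7$ | $14$ |
| $35_b$ | $34+1$ | $1'+5+2·14$ |
| $56_a'$ | $49+7$ | $2·5+14+25$ |
| $120_a$ | $98+21+1$ | $2·5+10'+2·14+2·25$ |
| $105_a'$ | $35+49+14+7$ | $5+2·10+10'$ |
| $210_a$ | $91+98+21$ | $10+(81)$ |
| $280_a'$ | $196+35+49$ | $25+(171)$ |

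**$E_7$, $e=6$, $J=E_6$.** In the last column, $1,6,13,14,11,32$ have labels $1_p,6_p,20_p,15_q,30_p,60_p$.

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_a$ | $1$ | $1$ |
| $7_a'$ | $7$ | $1+6$ |
| $21_a$ | $21$ | $6+(15)$ |
| $21_b'$ | $13+7+1$ | $13$ |
| $35_b$ | $27+7+1$ | $13+14$ |
| $15_a'$ | $14+1$ | $14$ |
| $105_a'$ | $77+21+7$ | $13+(64)$ |
| $105_b$ | $43+14+27+13+7+1$ | $11+32$ |
| $210_a$ | $92+77+13+21+7$ | $11+(81)$ |
| $70_a'$ | $42+27+1$ | $32+(10)$ |
| $280_a'$ | $90+92+77+21$ | $(90)$ |

**$E_8$, $e=2$, $J=E_7$.**

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_x$ | $1$ | $1$ |
| $8_z$ | $8$ | $2·1+6$ |
| $35_x$ | $27+8$ | $1+2·6+14_a$ |
| $84_x$ | $48+27+8+1$ | $6+2·14_a+14_b$ |
| $50_x$ | $42+8$ | $14_a+2·14_b$ |
| $210_x$ | $202+8$ | $2·6+14_a+(176)$ |
| $560_z$ | $246+202+42+2·27+2·8$ | $6+2·14_a+56_a+2·78$ |
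| $700_x$ | $126+246+202+42+48+27+8+1$ | $14_a+2·56_a$ |
| $112_z$ | $112$ | $4·1+4·6+2·14_a+(56)$ |
| $160_z$ | $160$ | $4·1+6·6+3·14_a+78$ |
| $400_z$ | $288+112$ | $3·14_a+4·14_b+2·56_a+78$ |
| $1344_x$ ★ | $1184+160$ | $4·1+8·6+10·14_a+4·14_b+4·56_a+4·78+(400)$ |
| $2240_x$ | $1056+1184$ | $2·6+7·14_a+2·14_b+6·56_a+78+4·126$ |
| $3360_z$ | $2016+1184+160$ | $4·14_a+2·14_b+4·56_a+2·126+(1456)$ |

**$E_8$, $e=3$, $J=E_7$.**

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_x$ | $1$ | $1$ |
| $35_x$ | $35$ | $1+7+(27)$ |
| $28_x$ | $28$ | $7+21$ |
| $84_x$ | $48+35+1$ | $14+34$ |
| $210_x$ | $147+28+35$ | $49+98$ |
| $300_x$ | $70+147+48+35$ | $35+35'$ |
| $700_x$ | $518+147+35$ | $2·1+7'+21+2·34+35'+2·98+(189)$ |
| $1344_x$ | $497+518+70+147+48+28+35+1$ | $14+14'+2·91+98+(189)$ |
| $350_x$ | $322+28$ | $14+2·35+49+(189)$ |
| $1400_x$ | $1225+147+28$ | $1+7'+21+91+2·98+(909)$ |
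| $4096_z$ | $1036+1225+322+322'+497+518+147+28+1$ | $35+35'+91+91'+2·196+2·196'$ |
| $8_z$ | $8$ | $1+7$ |
| $112_z$ | $104+8$ | $2·7+14+49+(27)$ |
| $160_z$ | $56+104$ | $21+35$ |
| $560_z$ | $384+56+104+2·8$ | $14+34+49+98+(189)$ |
| $1400_z$ | $848+384+56+104+8$ | $1+21+35'+91+2·98+(504)$ |
| $840_z$ | $448+384+8$ | $35+35'+(378)$ |
| $4096_x$ | $1896+448+848+2·384+56+56'+2·8+8'$ | $14+14'+2·35+49+2·91+2·91'+98+98'+3·196+196'+(405)$ |

**$E_8$, $e=4$, $J=E_7$.** We record the components in two blocks of $E_7$. In the first, $1,56,48,154,35,147$ have labels $1_a,56_a',105_b,210_a,189_a,405_a$. In the second, $7,8,105,84,168$ have labels $7_a',15_a',105_a',189_c',280_b$.

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_x$ | $1$ | $1$ |
| $35_x$ | $34+1$ | $7+(27)$ |
| $112_z$ | $77+34+1$ | $56+(21)$ |
| $50_x$ | $16+34$ | $8+(8)$ |
| $210_x$ | $176+34$ | $56+(120)$ |
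| $567_x$ | $280+176+77+34$ | $105+154+(21)$ |
| $400_z$ | $96+176+16+77+34+1$ | $48+(48)$ |
| $350_x$ | $70+280$ | $35+(35)$ |
| $1050_x$ | $336+96+280+176+16+77+2·34+1$ | $168+(168)$ |
| $1575_x$ ★ | $946+96+280+176+77$ | $35+56+147+2·154+(400)$ |
| $525_x$ | $168+280+77$ | $84+(84)$ |
| $3360_z$ | $1654+946+2·96+280+176+77+34+1$ | $147+168+(1339)$ |
| $2800_z$ | $1302+946+96+280+176$ | $84+147+(1071)$ |

**$E_8$, $e=6$, $J=E_7$.**

| $\lambda$ | $W_F^\lambda$ | $\operatorname{Res}L_F^\lambda$ |
|---|---|---|
| $1_x$ | $1$ | $1$ |
| $8_z$ | $8$ | $1+7$ |
| $35_x$ | $35$ | $1+7+(27)$ |
| $28_x$ | $28$ | $7+21$ |
| $84_x$ | $40+35+8+1$ | $13+27$ |
| $50_x$ | $41+8+1$ | $14+27$ |
| $210_x$ | $210$ | $7+(203)$ |
| $560_z$ | $279+210+28+35+8$ | $13+27+77+(162)$ |
| $300_x$ | $225+40+35$ | $7+21+43'+2·77$ |
| $700_x$ | $86+279+210+41+40+35+8+1$ | $43+43'$ |
| $56_z$ | $56$ | $21+(35)$ |
| $448_z$ | $85+279+40+35+8+1$ | $42+43'$ |
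| $1400_z$ | $489+86+225+279+210+40+28+35+8$ | $2·13+13'+77+2·92+(189)$ |
| $350_x$ | $266+56+28$ | $77+(189)$ |
| $1050_x$ | $660+279+40+28+35+8$ | $1+2·14+43+92+(496)$ |
| $1400_x$ | $259+489+86+279+210+41+28+8$ | $43+(216)$ |
| $2100_x$ | $1036+266+489+56+225+28$ | $2·90+92+92'+(672)$ |

For $e=2$, the tables list every simple module of the relevant blocks except the four excluded in Theorem 3.2.

For $e\geq3$, the listed modules fixed by the twist are:

- $42,90$ for $E_7$, $e=6$;
- $70,1036,448$ for $E_8$, $e=3$;
- $16,96,70,336,168,1654,1302$ for $E_8$, $e=4$;
- $86,1036$ for $E_8$, $e=6$.

Together with their twists, the six tables with $e\ge3$ therefore give $10,20,20,33,19,32$ simple modules. These are all the simple modules of the relevant blocks, except $L_F^{4200_x}$ for $e=6$.

*Proof of Theorem 3.2, apart from the three starred lines.* By Theorem 3.1 and Example 4.2, only the blocks in the tables remain. Read the tables in order, each from top to bottom. In each middle column, every term after the first is an earlier module or the twist of one, so it is stable by induction.

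In an unstarred line, the restriction of each such term contains some named module more often than $\operatorname{Res}L_F^\lambda$ does. By Lemma 4.1, there is no obstruction. For example, take $700_x$ for $e=3$. The restrictions of $147$ and $35$ contain $49$ and $7$ respectively, and the restriction of $518$ contains neither.

In the starred lines, the same comparison leaves only these possible obstructions: $77$ and $176$ for $1575_x$, $160$ for $1344_x$, and $14_a$ for $105_a'$. They are excluded below, each time using the stability of earlier lines only. $\square$

### 4.3. The three starred lines

**The case $E_8$, $e=4$, $\lambda=1575_x$.** The twists of $946$, $77$ and $176$ are the other simple modules of those dimensions in the block. Their labels are $5670_y$, $3150_y$ and $4480_y$, and all three have $\mathbf a=16$. An obstruction for $1575_x$ would twist to an obstruction for $5670_y$ with the same $\mathbf a$-invariant as $5670_y$. This is impossible, since it must occur in $\operatorname{rad}W_k^{5670_y}$. (The Mullineux map is used similarly in [Fa2].)

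**The case $E_8$, $e=2$, $\lambda=1344_x$.** Put $Y=L_k^{160_z}$. We have $\mathbf a_\lambda=7$, and the members of the block with $\mathbf a<7$ are $112_z$, $160_z$ and $400_z$. By the table, $f_Y$ kills $W^{112_z}$ and $W^{400_z}$.

The central element $z=T_{w_0}^2$ acts by $u^{168}$ on $W^{160_z}$ and by $u^{150}$ on $W^\lambda$ [GP, 9.2.2]. So $y=(z-u^{168})f_Y$ kills every $W^\nu$ with $\mathbf a_\nu<7$. Since all Gram determinants are non-zero, $y$ is a combination of elements $C^\nu_{ij}$ with $\mathbf a_\nu\ge7$. Hence, for some matrix $X$ over $R$,
$$(u^{150}-u^{168})\rho_\lambda(f_Y)=XG^\lambda.$$

As $\ell\nmid18$, the scalar on the left is a unit times $t=u+1$. So over both rings in (1), the elementary divisors of $G_Y$ are among $1$ and $t$. Their multiplicities are fixed by $\det G_Y$. Thus $\dim f_YL_F^\lambda=\dim f_YL_k^\lambda$, and $Y$ is not an obstruction.

**The case $E_7$, $e=2$, $\lambda=105_a'$.** In Bourbaki's numbering, put
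$$I=\{1,\dots,5\},\qquad J=\{1,\dots,6\},\qquad J'=\{2,\dots,7\}.$$
These have types $D_5$, $E_6$ and $D_6$. For $P\subseteq S$, let $w_P$ be the longest element of $W_P$, and put $\Delta_P=v^{-l(w_P)}T_{w_P}$. Then $\Delta_P^2$ acts on $\eta\in\operatorname{Irr}(W_P)$ by $u^{\kappa_\eta}$, where $\kappa_\eta=l(w_P)\eta(s)/\eta(1)$ for a reflection $s$ [GP, 9.2.2]. Put $T=v^{-1}T_{s_7}$.

The restriction of $\lambda$ to $W_J$ is $6_p+15_p+20_p+64_p$. The last summand has defect 1 and lies in a different block from the others. Let $q$ be its block idempotent over $R$, and put
$$N=qW^\lambda,\qquad\beta=qT(1-q)Tq.$$
Since $T$ commutes with $\mathcal H_I$, the element $\beta$ acts on $N$ as an $\mathcal H_I$-endomorphism.

Suppose $14_a$ is an obstruction. Then $\dim L^\lambda_k=64$, and $N/\mathfrak mN$ maps isomorphically onto $L_k^\lambda$. So $1-q$ kills $L_k^\lambda$, and
$$\beta N\subseteq\mathfrak mN. \tag{6}$$
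We contradict this by computing one trace.

*Step 1: a trace formula.* Over the fraction field of $R$, the $\mathcal H_I$-module $N$ is multiplicity free, with constituents
$$(4,1),\quad(41,\emptyset),\quad(3,2),\quad(3,11),\quad(31,1),\quad(21,2).$$
We use the averaging operator from Higman's criterion,
$$\operatorname{Av}_P(\psi)=\sum_{w\in W_P}u^{-l(w)}T_w\psi T_{w^{-1}}.$$
If $\psi\in\operatorname{End}_R(N)$ has trace 1, the Schur relations [GP, §7.2] give $\operatorname{Av}_J(\psi)=c_{64_p}\cdot\mathrm{id}$. Summing first over coset representatives, we find $\varphi\in\operatorname{End}_R(N)$ with $\operatorname{Av}_I(\varphi)=c_{64_p}\cdot\mathrm{id}$.

Let $\gamma$ be an $\mathcal H_I$-endomorphism of $N$, acting on the constituent $\alpha$ by $\gamma_\alpha$. Then $\operatorname{Av}_I(\varphi\gamma)=c_{64_p}\gamma$, and the Schur relations for $\mathcal H_I$ give
$$\operatorname{tr}(\varphi\gamma)=c_{64_p}\sum_\alpha\gamma_\alpha/c_\alpha. \tag{7}$$

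Take $\gamma=\beta(\Delta_I^2-u^{12})$. The term $\alpha=(4,1)$ vanishes because $\kappa_\alpha=12$. The terms $(31,1)$ and $(21,2)$ vanish because these characters do not occur in $(1-q)W^\lambda$.

*Step 2: the three remaining terms.* Each remaining $\alpha$ occurs twice in $\lambda$: once in $64_p$, and once in the character $\eta$ shown in the table below. On its two-dimensional multiplicity space, $\Delta_J^2$ acts by $\operatorname{diag}(u^{\kappa_\eta},u^9)$. In this basis, $\beta_\alpha$ is the product of the off-diagonal entries of $T$.

Put $I'=J\cap J'$. We have the standard factorisation (see [BH])
$$w_Sw_I=s_7\,(w_Jw_{I'})\,(w_{J'}w_{I'})\,(w_Jw_I),$$
in which the lengths add: $43=1+16+10+16$. Now $\Delta_J$ conjugates $\Delta_I$ and $\Delta_{I'}$ into each other, and $\Delta_{J'}$ is central in $\mathcal H_{J'}$. Therefore
$$T\Delta_J^2\cdot(\Delta_J^{-1}\Delta_{J'}\Delta_J)=\Delta_S\Delta_I^2. \tag{8}$$

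The element $\Delta_S$ acts on $W^\lambda$ by $-v^{21}$. The restriction of $\lambda$ to $W_{J'}$ is
$$(5,1)+(51,\emptyset)+(4,2)+(4,11)+(41,1)+(3,21),$$
and $\Delta_{J'}$ acts on these summands by $-v^{20},\,v^{18},\,v^{14},\,v^{10},\,-v^{10},\,-v^6$. On the multiplicity space of $\alpha$, the bracket in (8) has the eigenvalues belonging to the two summands that contain $\alpha$.

Put $m=\kappa_\eta-9$. By (8), the matrix $T\operatorname{diag}(v^m,v^{-m})$ has eigenvalues $v^n$ and $-v^{-n}$, with $n$ as in the table. In particular $\det T=-1$, so $T$ has eigenvalues $v$ and $-v^{-1}$. The two traces determine the diagonal entries of $T$, and we obtain
$$\beta_\alpha=\frac{([m+1]-[n])([m-1]+[n])}{[m]^2},\qquad\text{where }[j]=\frac{v^j-v^{-j}}{v-v^{-1}}.$$

Let $P_I$ be the Poincaré polynomial of $W_I$, so that $P_I/c_\alpha$ is the generic degree of $\alpha$. The arrows in the table denote evaluation at $u=-1$.

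| $\alpha$ | $\eta$ | $m$ | $n$ | $\kappa_\alpha$ | $\beta_\alpha/[2]^2$ | $P_I/c_\alpha$ |
|---|---|---|---|---|---|---|
| $(41,\emptyset)$ | $20_p$ | 9 | 4 | 10 | $\mapsto-42$ | $u^2\Phi_4\Phi_8\mapsto4$ |
| $(3,2)$ | $20_p$ | 9 | 4 | 8 | $\mapsto-42$ | $u^2\Phi_5\Phi_8\mapsto2$ |
| $(3,11)$ | $15_p$ | 3 | 2 | 4 | $\mapsto-6$ | $\tfrac12u^3\Phi_4^2\Phi_5\Phi_6\mapsto-6$ |

*Step 3: the contradiction.* Up to units of $R$, the elements $c_{64_p}$, $[2]^2$ and $P_I$ are $t$, $t^2$ and $t^4$. Also $u^{\kappa_\alpha}-u^{12}\equiv(12-\kappa_\alpha)t \pmod{t^2}$. So, modulo $t$, the trace (7) is a unit times
$$2\cdot(-42)\cdot4+4\cdot(-42)\cdot2+8\cdot(-6)\cdot(-6)=-384=-2^7\cdot3.$$
This is a unit because $\ell\ge5$. But (6) puts $\operatorname{tr}(\varphi\gamma)$ in $\mathfrak m$. This contradiction completes the proof of Theorem 3.2. $\square$
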